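\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}

\title{Flag Triangulations of Flow Polytopes Characterize Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{abstract}
We prove that a graph is planar if and only if all of its flow polytopes, with arbitrary integer netflows and capacities, can be triangulated by a pairwise compatibility condition on lattice points. This is also equivalent to all of their toric ideals having quadratic Gr\"obner bases. More generally, among totally unimodular systems of inequalities, each of these properties characterizes the systems defining alcoved polytopes. The key step is an obstruction modulo $3$ for the polytope of Eulerian orientations of $K_5$. On the planar side, we prove Berggren's conjecture on framing posets by embedding them in the affine weak order.
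\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the combinatorics of flow polytopes comes from \emph{flag} triangulations, whose simplices are the sets of pairwise compatible lattice points. Danilov, Karzanov, and Koshevoy~\cite{DKK} constructed such \emph{framing triangulations} for unit flows on a directed acyclic graph (DAG), and their dual graphs carry the framing lattices of von Bell and Ceballos~\cite{vBC}. The construction was extended to netflows with one sink in~\cite{DHY} and to strongly planar DAGs by Berggren~\cite{Ber1}.

Berggren observed that a flow polytope of $K_{3,3}$, the Birkhoff polytope $B_3$, has no flag triangulation. He asked which classes of DAGs support a theory of framing triangulations and framing posets~\cite[Question 7.2]{Ber1}. He later triangulated all integer flow polytopes, at the cost of flagness, and gave a sufficient condition for flagness to survive~\cite{Ber2}.

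The problem has an algebraic counterpart, since a regular unimodular flag triangulation gives a quadratic Gr\"obner basis of the toric ideal. Haase and Paffenholz~\cite{HP} found such triangulations for all $3\times3$ transportation polytopes other than the multiples of $B_3$. Domokos and Jo\'o~\cite{DJ2} found them for all flow polytopes of dimension at most four other than $B_3$.

We determine exactly which graphs allow pairwise compatibility for all netflows and capacities. A \emph{flow polytope over} a graph $G$ is given by any orientation, integer netflow vector, and integer capacities. Capacities can always be removed by subdividing edges (Remark~\ref{remk:subdivide}).

\begin{thmIntro}\label{thm:A}
The following are equivalent for a finite graph $G$.
\begin{enumerate}
\item $G$ is planar.
\item Every flow polytope over $G$ has a regular unimodular flag triangulation.
\item Every flow polytope over $G$ has a flag lattice triangulation.
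\item The toric ideal of every flow polytope over $G$ has a quadratic Gr\"obner basis.
\end{enumerate}
\end{thmIntro}

The implication $(1)\Rightarrow(2)$ follows from known results: planar flows are differences of face potentials~\cite{KNK,FK}, so they form alcoved polytopes in the sense of Lam and Postnikov~\cite{LP}. The new content is the converse. We show that the six-dimensional polytope of Eulerian orientations of $K_5$ has no flag triangulation, regular or not and unimodular or not. Such a triangulation would partition the $20$ directed triangles on five vertices into groups of three. The proof uses no computer calculation.

The same obstruction shows that the alcoved polytopes are the only totally unimodular class with these properties.

\begin{thmIntro}\label{thm:B}
Let $A$ be a totally unimodular matrix of full column rank. Consider all polytopes $\{x : \ell\le Ax\le u\}$ with $\ell$ and $u$ integral. The following are equivalent.
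\begin{enumerate}
\item The matroid of the rows of $A$ is graphic.
\item All of these polytopes are integrally equivalent to alcoved polytopes.
\item All of them have flag lattice triangulations.
\item All of their toric ideals have quadratic Gr\"obner bases.
\end{enumerate}
\end{thmIntro}

The two Kuratowski graphs fail for different reasons. The toric ideal of $B_3$ is generated by a cubic, whereas the $K_5$ obstruction cannot be seen in the degrees of generators.

\begin{thmIntro}\label{thm:C}
The toric ideals of all flow polytopes over $G$ are generated by quadrics if and only if $G$ has no $K_{3,3}$ minor.
\end{thmIntro}

Finally, we supply the posets on the planar side. Berggren conjectured that his framing posets are polygonal with squares and hexagons~\cite[Conjecture 7.3]{Ber1}, and suggested that they become lattices once bounds are adjoined. Both statements hold.

\begin{thmIntro}\label{thm:D}
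Every flow polytope over a planar graph has a regular unimodular flag triangulation whose dual graph is the Hasse diagram of a poset with the following properties.
\begin{enumerate}
\item Adjoining a least and a greatest element gives a lattice.
\item If distinct $x,y$ cover $z$ and have a common upper bound, then $[z,x\vee y]$ is a square or a hexagon. The dual statement also holds.
\end{enumerate}
For a strongly planar balanced DAG, the framing triangulation and framing poset of~\cite{Ber1} have all of these properties.
\end{thmIntro}

We mention some related work. Higashitani and Ohsugi~\cite{HO} give a planarity criterion for a unit flow polytope to be an order polytope. Quadratically generated toric ideals without quadratic Gr\"obner bases were found among edge polytopes by Ohsugi and Hibi~\cite{OH}. The Fano matroid polytope was recently shown to have no regular unimodular flag triangulation~\cite{BCLLM,DFMR}. Testing a candidate edge graph against sums of two and three lattice points, as we do, is also the starting point of~\cite{DFMR,CP}.

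Section~\ref{sec:back} collects background. Section~\ref{sec:K5} contains the $K_5$ obstruction, and Section~\ref{sec:minors} proves Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:C}. Section~\ref{sec:posets} proves Theorem~\ref{thm:D}, and Section~\ref{sec:future} records what remains open.

\subsection{Notation and Conventions}
Graphs are finite and may have parallel edges. An \emph{arc} is an edge together with a direction. Polytopes are assumed nonempty, and all triangulations are lattice triangulations.

\section{Flow Polytopes and Alcoved Polytopes}\label{sec:back}

In this section we fix definitions and recall the results we use. We then treat planar graphs.

\subsection{Triangulations and toric ideals}

Two lattice polytopes are \emph{integrally equivalent} if some affine bijection between them identifies the lattice points of their affine spans. A \emph{clique} of a triangulation is a set of vertices which are pairwise joined by edges. The triangulation is \emph{flag} if every clique spans one of its simplices. A flag triangulation restricts to a flag triangulation of each face.

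The \emph{toric ideal} $I_P$ of a lattice polytope $P$ lies in a polynomial ring with one variable for each lattice point of $P$. It is spanned by the binomials recording pairs of multisets of lattice points with the same size and the same sum. A \emph{quadratic move} replaces two members of a multiset by two lattice points of $P$ with the same sum. Thus $I_P$ is generated by quadrics exactly when any two multisets of the same size and sum are connected by quadratic moves.

\begin{lemma}\label{lem:GB}
If $P$ has a regular unimodular flag triangulation, then $I_P$ has a quadratic Gr\"obner basis. If $P$ is a $0/1$-polytope and $I_P$ has a quadratic Gr\"obner basis, then $P$ has a flag triangulation.
\end{lemma}
\begin{proof}
By~\cite[Theorem 8.3 and Corollary 8.9]{Stu}, the radicals of the initial ideals of $I_P$ are the Stanley--Reisner ideals of the regular triangulations of $P$, and the initial ideal is radical when the triangulation is unimodular. This gives the first statement. No lattice point of a $0/1$-polytope is the midpoint of two others. A quadratically generated initial ideal is therefore squarefree, which gives the second statement.
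\end{proof}

\subsection{Flow polytopes over a graph}

\begin{defn}
Let $G=(V,E)$ be a graph. Choose an orientation of $G$, a vector $\mathbf a\in\mathbb Z^V$, and vectors $\ell,u\in\mathbb Z^E$. We call
\[
\Big\{F\in\R^E\ :\ \ell\le F\le u,\quad \sum_{e\text{ out of }v}F(e)-\sum_{e\text{ into }v}F(e)=a_v\ \text{ for all }v\in V\Big\}
\]
a \emph{flow polytope over $G$}. It is a lattice polytope by total unimodularity.
\end{defn}

\begin{remk}\label{remk:subdivide}
The polytope of nonnegative $\mathbf a$-flows on a DAG is the case where $\ell=0$ and $u$ is large. Conversely, replace each arc $e:i\to j$ by a new source of netflow $u_e-\ell_e$, which sends $F(e)-\ell_e$ to $j$ and $u_e-F(e)$ to $i$. After adjusting the netflows on $V$, this identifies any flow polytope over $G$ with the polytope of nonnegative flows on an acyclically oriented subdivision of $G$. Hence Theorem~\ref{thm:A} remains true if it is stated for uncapacitated flows on all DAGs which orient a subdivision of $G$.
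\end{remk}

\begin{lemma}\label{lem:minor}
If $H$ is a minor of $G$, then every flow polytope over $H$ is integrally equivalent to a flow polytope over $G$.
\end{lemma}
\begin{proof}
To restore a deleted edge, give it the bounds $\ell_e=u_e=0$. To restore an isolated vertex, give it netflow $0$. To undo the contraction of an edge $e$, divide the netflow of the merged vertex integrally between the ends of $e$. Then $F(e)$ is an integral affine function of the other coordinates, and we choose bounds on it wide enough to be redundant.
\end{proof}

\subsection{Planar graphs}

Set $h_0=0$. The hyperplanes $h_i-h_j=k$, for $0\le i<j\le n$ and $k\in\mathbb Z$, cut $\R^n$ into unimodular simplices called \emph{alcoves}. Two distinct lattice points span an edge of this triangulation exactly when their difference lies in $\pm\{0,1\}^n$.

An \emph{alcoved polytope} is a polytope defined by inequalities $h_i-h_j\le k$ with integers $k$. The hyperplanes above induce a regular unimodular flag triangulation of it~\cite{LP}, \cite[Theorem 3.3]{HPPS}. If it is not full-dimensional, then its affine span is given by equations $h_i-h_j=k$, and eliminating coordinates makes it a full-dimensional alcoved polytope.

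\begin{prop}[cf.~\cite{KNK,FK}]\label{prop:planar}
Every flow polytope over a planar graph is integrally equivalent to an alcoved polytope.
\end{prop}
\begin{proof}
Fix a planar embedding and a lattice point $F_0$ of the polytope. By planar duality, the real vectors $F$ with the same netflow as $F_0$ are exactly those of the form
\[
F(e)=F_0(e)+h(\text{face left of }e)-h(\text{face right of }e).
\]
Here $h$ is a unique function on faces which vanishes on the exterior face, and $h$ is integral if and only if $F$ is. The capacities become integer bounds on differences of values of $h$.
\end{proof}

\section{The Eulerian Orientations of $K_5$}\label{sec:K5}

In this section we prove the obstruction on which the paper rests.

Fix a reference orientation of $K_5$, and encode any orientation by the $0/1$-vector recording where it agrees with the reference. An orientation is \emph{Eulerian} if every vertex has outdegree $2$. Prescribing outdegrees amounts to prescribing a netflow vector. Hence the convex hull $\E$ of the Eulerian orientations is a flow polytope over $K_5$ with $\ell=0$ and $u=1$.

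In the language of~\cite{Ber1}, $\E$ is the unit flow polytope of a balanced DAG. Each edge of $K_5$ gives a source with arcs to its two endpoints, and each vertex of $K_5$ has arcs to two sinks of its own.

\begin{thm}\label{thm:K5}
The polytope $\E$ has no flag triangulation.
\end{thm}

For the rest of the section, suppose that $\T$ is a flag triangulation of $\E$. We use two consequences of this assumption.
\begin{enumerate}
\item[(U)] Distinct three-element cliques have distinct sums, since distinct simplices have disjoint relative interiors.
\item[(P)] Every clique in a $d$-dimensional face of $\E$ extends to a clique of size $d+1$ in that face.
\end{enumerate}

\subsection{Squares and octahedra}

The faces of $\E$ are obtained by fixing the directions of some edges. The dimension of a face is the dimension of the cycle space of the edges whose directions vary on it.

Two Eulerian orientations differ on a subgraph with all degrees even. The nonempty subgraphs of $K_5$ of this kind are the cycles, the complements of $4$-cycles, the complements of triangles, and $K_5$ itself. Orientations which differ on a cycle span an edge of $\E$, and hence an edge of $\T$. The next two cases lead to the following definitions.

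Fix a directed triangle $u\to v\to w\to u$, and let $d,e$ be the other two vertices. In an Eulerian orientation containing this triangle, the remaining edges form four directed paths between $d$ and $e$: the edge $de$ and one path through each of $u,v,w$. Two of these paths run in each direction. The six possibilities are the vertices of an octahedron, and its three diagonals pair each orientation with the one obtained by reversing all four paths. The diagonals share a midpoint, so $\T$ contains at most one of them. By (P), it contains exactly one.

\begin{defn}
The \emph{mark} of the directed triangle $uvw$ is the vertex among $u,v,w$ whose path runs in the same direction as the edge $de$, at either endpoint of the diagonal in $\T$.
\end{defn}

Now fix a directed $4$-cycle $a\to b\to x\to y\to a$. The remaining edges form two triangles, one containing the chord $ax$ and one containing the chord $by$. Each may be directed cyclically in two ways. The resulting face is a square, and $\T$ contains exactly one of its diagonals.

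\begin{defn}
The directed $4$-cycle $abxy$ \emph{selects} the arc $ab$ if, at either endpoint of the diagonal in $\T$, the two chords both leave $\{a,b\}$ or both enter $\{a,b\}$.
\end{defn}

Replacing $\{a,b\}$ by $\{b,x\}$ changes whether the chord $ax$ leaves the set, and does not change this for $by$. Therefore:
\begin{equation}\label{eq:consec}
\text{a directed $4$-cycle selects exactly one of any two consecutive arcs.}
\end{equation}

\subsection{The vertices of a facet}

Fix an arc $a\to b$, and let $x,y,z$ be the other three vertices in any order. The orientations containing $a\to b$ span a five-dimensional facet of $\E$. In such an orientation, $a$ has exactly one out-neighbor $p\in\{x,y,z\}$, and $b$ has exactly one in-neighbor $q\in\{x,y,z\}$.
\begin{itemize}
\item If $p\ne q$, then the triangle on $\{x,y,z\}$ is transitive with source $p$ and sink $q$. Call this orientation $T_{pq}$.
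\item If $p=q$, then that triangle is cyclic. Call the orientation $C_p^{uv}$ if the cyclic triangle contains $u\to v$.
\end{itemize}
Thus the facet has twelve vertices. Write $\mu(x)\in\{a,b,x\}$ for the mark of the triangle $abx$. Put $s_{xy}=1$ if the cycle $abxy$ selects $ab$, and $s_{xy}=0$ otherwise. The definitions give the following table, valid for every ordering $x,y,z$.
\[
\begin{array}{lll}
\toprule
\text{face}&\text{diagonal}&\text{is an edge of $\T$ exactly when}\\
\midrule
\text{octahedron }abx&\{T_{yz},\,T_{zy}\}&\mu(x)=x\\[2pt]
&\{C_y^{yz},\,C_z^{zy}\}&\mu(x)=b\\[2pt]
&\{C_y^{zy},\,C_z^{yz}\}&\mu(x)=a\\
\midrule
\text{square }abxy&\{T_{xz},\,T_{zy}\}&s_{xy}=1\\[2pt]
&\{T_{xy},\,C_z^{xy}\}&s_{xy}=0\\
\bottomrule
\end{array}
\]
Diagonals of the same face have the same sum. Any pair of vertices of the facet which does not occur in the table, for any ordering, differs on a cycle and so is an edge of $\T$.

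Once $x,y,z$ have been named, we abbreviate
\[
C_p^+=C_p^{xy}=C_p^{yz}=C_p^{zx},\qquad C_p^-=C_p^{yx}=C_p^{zy}=C_p^{xz}.
\]

\subsection{Three local rules}

\begin{lemma}\label{lem:1}
If $\mu(x)=b$, then $s_{xy}=s_{xz}$. If $\mu(x)=a$, then $s_{yx}=s_{zx}$.
\end{lemma}
\begin{proof}
Let $\mu(x)=b$, and suppose without loss of generality that $s_{xy}=1$ and $s_{xz}=0$. By the table, $\{T_{xz},T_{zy},C_y^-\}$ and $\{T_{xy},C_y^+,C_z^-\}$ are cliques. But
\[
T_{xz}+T_{zy}+C_y^-=T_{xy}+C_z^++C_y^-=T_{xy}+C_y^++C_z^-,
\]
which contradicts (U).

If $\mu(x)=a$, apply the first statement to the arc $x\to a$. The two $4$-cycles containing $x\to a\to b$ agree on whether they select $xa$. By~\eqref{eq:consec}, they also agree on whether they select $ab$.
\end{proof}

\begin{lemma}\label{lem:2}
If $\mu(x)=a$, then $s_{xy}$ and $s_{xz}$ are not both $1$.
\end{lemma}
\begin{proof}
Otherwise, none of the pairs
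\[
\{T_{xy},C_z^+\},\quad\{T_{xz},C_y^-\},\quad\{T_{yz},T_{zy}\},\quad\{C_y^+,C_z^-\}
\]
is an edge of $\T$. These pairs partition the vertices of the four-dimensional face given by $a\to b\to x$. That face then has no clique of size five, which contradicts (P).
\end{proof}

\begin{lemma}\label{lem:3}
If $\mu(x)=\mu(z)=a$ and $s_{yx}=0$, then $\mu(y)=b$.
\end{lemma}
\begin{proof}
The set $S=\{T_{yz},T_{yx},C_y^-\}$ contains no pair from the table, so it is a clique. Five of the other nine vertices of the facet cannot be added to $S$:
\begin{itemize}
\item $T_{zy}$ is not adjacent to $T_{yz}$, because $\mu(x)\ne x$.
\item $T_{xy}$ is not adjacent to $T_{yx}$, because $\mu(z)\ne z$.
\item $T_{zx}$ is not adjacent to $T_{yz}$, because $s_{yx}=0$.
\item $C_x^+$ is not adjacent to $C_y^-$, because $\mu(z)\ne b$.
\item Lemma~\ref{lem:1} gives $s_{yz}=s_{xz}$. If this value is $0$, then $T_{xz}$ is not adjacent to $T_{yx}$. If it is $1$, then $T_{xz}$ is not adjacent to $C_y^-$.
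\end{itemize}
The remaining four vertices form the pairs $\{C_y^+,C_z^-\}$ and $\{C_z^+,C_x^-\}$. By (P), three of them extend $S$ to a clique of size six, so one of these two pairs is an edge. The first is not an edge, because $\mu(x)\neq b$. Hence the second is, which means that $\mu(y)=b$.
\end{proof}

\subsection{Counting triangles modulo three}

Let $u\to v\to w\to u$ be a directed triangle with mark $v$. Exactly two directed $4$-cycles contain the path $u\to v\to w$. By Lemma~\ref{lem:1} and~\eqref{eq:consec}, one of the arcs $uv$ and $vw$ is selected by both of these cycles, and the other is selected by neither.

\begin{defn}
The triangle is \emph{charged} to whichever of $uv$ and $vw$ is selected by neither cycle.
\end{defn}

Thus each directed triangle is charged to exactly one arc. In the notation above, $abx$ is charged to $ab$ if and only if
\begin{equation}\label{eq:charge}
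\big(\mu(x)=b\text{ and }s_{xy}=s_{xz}=0\big)\quad\text{or}\quad\big(\mu(x)=a\text{ and }s_{yx}=s_{zx}=0\big).
\end{equation}

\begin{prop}\label{prop:allornone}
If one of the three directed triangles containing an arc is charged to that arc, then all three are.
\end{prop}
\begin{proof}
Suppose $abx$ is charged to $ab$. Reversing all arcs is a symmetry of $\E$, and it takes $\T$ to another flag triangulation. It respects marks, selections, and charges, and it exchanges heads with tails. We may therefore assume that the mark is the tail of the arc, so that
\[
\mu(x)=a,\qquad s_{yx}=s_{zx}=0.
\]
These assumptions are symmetric in $y$ and $z$.

We first show that $\mu(y)\ne y$. Suppose that $\mu(y)=y$. Since $s_{zx}=0$, the set $\{T_{zx},T_{xz},C_y^+\}$ is a clique. Its sum is
\[
\sigma:=C_x^++C_z^-+C_y^+=C_x^++C_y^-+C_z^+=T_{xy}+T_{yx}+C_z^+.
\]
We rule out each value of $\mu(z)$.
\begin{enumerate}
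\item If $\mu(z)=a$, then Lemma~\ref{lem:3} gives $\mu(y)=b$, a contradiction.
\item If $\mu(z)=b$, then $\{C_x^+,C_y^-\}$ is an edge. So is $\{C_y^-,C_z^+\}$, since $\mu(x)=a$. Hence $\{C_x^+,C_y^-,C_z^+\}$ is a second clique with sum $\sigma$, which contradicts (U).
\item If $\mu(z)=z$, then $s_{xy}=1$, since otherwise $\{T_{xy},T_{yx},C_z^+\}$ would be a second clique with sum $\sigma$. The situation is now symmetric in $y$ and $z$, so also $s_{xz}=1$. This contradicts Lemma~\ref{lem:2}.
\end{enumerate}

Thus $\mu(y)\in\{a,b\}$, and likewise $\mu(z)\in\{a,b\}$. By Lemma~\ref{lem:3} they are not both $a$, so we may assume that $\mu(y)=b$. Lemma~\ref{lem:1} gives $s_{yz}=s_{yx}=0$, so $aby$ is charged to $ab$ by~\eqref{eq:charge}.

If $\mu(z)=b$, then Lemma~\ref{lem:1} gives $s_{zy}=s_{zx}=0$. If $\mu(z)=a$, it gives $s_{xz}=s_{yz}=0$. In both cases $abz$ is charged to $ab$.
\end{proof}

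\begin{proof}[Proof of Theorem~\ref{thm:K5}]
There are $2\binom53=20$ directed triangles, and each is charged to exactly one arc. By Proposition~\ref{prop:allornone}, each arc receives either $0$ or $3$ of them. This is impossible, since $3$ does not divide $20$.
\end{proof}

\section{Excluded Minor Characterizations}\label{sec:minors}

We now combine Theorem~\ref{thm:K5} with classical structure theorems for graphs and matroids.

Recall that $B_3$ is the convex hull of the six perfect matchings of $K_{3,3}$. It is a four-dimensional $0/1$ flow polytope over $K_{3,3}$. Any two of the matchings differ on a single cycle, so they span an edge. Six points in dimension four do not span a simplex, so $B_3$ has no flag triangulation~\cite[Example 7.1]{Ber1}. Its only affine relation equates the sum of the three even matchings with the sum of the three odd ones. Hence its toric ideal is generated by one cubic.

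\subsection{Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:planar} gives $(1)\Rightarrow(2)$. Condition (2) implies (3) trivially and implies (4) by Lemma~\ref{lem:GB}.

Suppose $G$ is not planar. By the Kuratowski--Wagner theorem, $G$ has $K_{3,3}$ or $K_5$ as a minor. By Lemma~\ref{lem:minor}, some flow polytope over $G$ is integrally equivalent to $B_3$ or to $\E$. Neither has a flag triangulation, so (3) fails. Both are $0/1$-polytopes, so (4) fails by Lemma~\ref{lem:GB}.
\end{proof}

\subsection{Totally unimodular systems}

Call a subspace $L\subseteq\R^n$ \emph{regular} if it is the column space of a totally unimodular matrix. Let $M(L)$ be the matroid of the $n$ coordinate functionals on $L$. We use the following standard facts; see~\cite{Oxl}.
\begin{itemize}
\item Forgetting a coordinate, or restricting to the vectors on which it vanishes, gives another regular subspace. The effect on $M(L)$ is deletion or contraction, respectively.
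\item A vector of $L$ is integral as soon as its coordinates in some basis of $M(L)$ are integers.
\item Two regular subspaces with the same matroid differ only by changing the signs of some coordinates (Camion's theorem).
\item The cut space and the cycle space of an oriented graph $H$ are regular, with matroids $M(H)$ and $M^*(H)$ respectively.
\item A regular matroid is graphic if and only if it has neither $M^*(K_5)$ nor $M^*(K_{3,3})$ as a minor (Tutte~\cite{Tut}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $L$ be the column space of $A$. The map $x\mapsto Ax$ identifies the polytopes in question with the intersections of $L$ with integral boxes.

If $M(L)$ is graphic, then up to signs $L$ is the cut space of a connected graph. Its coordinates are then differences $h_i-h_j$ of vertex potentials, which gives (2). Conditions (3) and (4) follow from (2).

Suppose $M(L)$ is not graphic. Then deletions and contractions turn $L$, up to signs, into the cycle space of $K_5$ or $K_{3,3}$. We may assume that no coloop is deleted, since deleting a coloop is the same as contracting it. An integer translate of $\E$ or $B_3$ is the intersection of this cycle space with an integral box.

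We lift this box to $L$ one step at a time. A contracted coordinate receives the bounds $\ell=u=0$. A deleted coordinate is an integral linear function of the remaining ones, and it receives redundant bounds. Each step is an integral equivalence. Thus $\E$ or $B_3$ occurs among the polytopes defined by $A$, and both (3) and (4) fail.
\end{proof}

\subsection{Quadratic generation}

We need two more cited results. The toric ideal of every flow polytope is generated in degree at most three~\cite{DJ1}. A simple $3$-connected graph with no $K_{3,3}$ minor is planar or equal to $K_5$~\cite{Hall}. We also use the following standard reduction to unit capacities (cf.~\cite{HP}).

\begin{lemma}\label{lem:balance}
Any multiset of $k$ lattice points of a flow polytope, with sum $s$, is connected by quadratic moves to one whose members satisfy $\lfloor s/k\rfloor\le F\le\lceil s/k\rceil$.
\end{lemma}
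\begin{proof}
Suppose two members $F$ and $F'$ differ by at least $2$ on some edge. By integrality of flow polytopes, there is a lattice point $H$ with
\[
\lfloor(F+F')/2\rfloor\le H\le\lceil(F+F')/2\rceil.
\]
Replacing $F,F'$ by $H,F+F'-H$ lowers the sum of the squares of all coordinates. When this process stops, any two members differ by at most $1$ on every edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $G$ has a $K_{3,3}$ minor, then $B_3$ occurs over $G$ by Lemma~\ref{lem:minor}, and its ideal is not generated by quadrics. Suppose $G$ has no such minor, and let $P$ be a flow polytope over $G$. We induct on the number of edges, ignoring isolated vertices. The planar case follows from Theorem~\ref{thm:A}.

Suppose $G=K_5$. It suffices to connect any two triples with the same sum $s$, and we first apply Lemma~\ref{lem:balance} to both. If some $s(e)$ is divisible by $3$, then all six flows agree on $e$, and we are done because $K_5-e$ is planar.

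Otherwise, the lattice points between $\lfloor s/3\rfloor$ and $\lceil s/3\rceil$ correspond to the orientations of $K_5$ with a prescribed outdegree vector. Let $D$ be the majority orientation of a triple, which depends only on $s$. The members of the triple arise from $D$ by reversing sets of arcs $X_1,X_2,X_3$ which partition $D$. These sets have the same excess $b(v)$ of outdegree over indegree at each vertex $v$. The excess $3b(v)$ of $D$ is even and has absolute value at most $4$, so $b=0$. Hence
\[
(X_1,X_2,X_3)\to(\varnothing,X_1\cup X_2,X_3)\to(\varnothing,\varnothing,D)
\]
is a sequence of quadratic moves, and it ends at a triple depending only on $s$.

In all remaining cases, $G$ is not a simple $3$-connected graph. Suppose $G$ is $2$-connected. Then its edges split into sets $E_1$ and $E_2$, each of size at least two, which share only two vertices $v,w$. Adding an edge $vw$ to $E_i$ gives a minor $G_i$ of $G$ with fewer edges.

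Let $\varphi(F)$ be the net flow out of $v$ along $E_1$. Split $v$ into two vertices according to $E_1$ and $E_2$, joined by an edge with redundant bounds. This makes $\varphi$ a coordinate of the flow. By Lemma~\ref{lem:balance}, we may assume that $\varphi\in\{c,c+1\}$ on both multisets to be connected. Lattice points with this property are pairs $(F_1,F_2)$ of lattice points of flow polytopes $P_i$ over $G_i$, having the same value of $\varphi\in\{c,c+1\}$ on the added edge.

A quadratic move in $P_1$ preserves the multiset of values of $\varphi$. It therefore lifts to $P$ without changing the multiset of second components, and symmetrically for $P_2$. By induction, we can make the two multisets have the same first components and the same second components. They then differ by a permutation of second components among points with equal $\varphi$. Each transposition of this kind is a quadratic move.

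If $G$ is not $2$-connected, then $P$ is a product of flow polytopes over smaller subgraphs, and the last paragraph applies with $\varphi=0$.
\end{proof}

\section{Framing Posets and the Affine Weak Order}\label{sec:posets}

In this section we prove Theorem~\ref{thm:D}. We first order the simplices of an arbitrary alcoved polytope, and then recognize Berggren's posets among the resulting orders.

\subsection{Ordering the alcoves of a polytope}

Fix a base alcove $A_0$. For an alcove $A$, let $N(A)$ be the set of hyperplanes separating $A$ from $A_0$. Inclusion of the sets $N(A)$ defines the weak order of the affine symmetric group. We use the following facts~\cite[Chapter 3]{BB}, \cite[Chapter 4]{Hum}.
\begin{itemize}
\item The cover relations are the wall crossings directed away from $A_0$.
\item Any two elements have a meet. They have a join whenever they have a common upper bound.
\item If two elements cover $A$ and have a join, then the interval from $A$ to that join is a coset of a finite rank-two parabolic subgroup. It is therefore a square or a hexagon. The same holds for the interval from the meet of two lower covers of $A$ up to $A$.
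\end{itemize}

\begin{prop}\label{prop:weak}
Let $P$ be a full-dimensional alcoved polytope. The restriction of the weak order to the alcoves of $P$ has the dual graph of the alcove triangulation as its Hasse diagram. It satisfies (1) and (2) of Theorem~\ref{thm:D}.
\end{prop}
\begin{proof}
Suppose $A\le B\le C$, where $A$ and $C$ lie in $P$. A facet hyperplane of $P$ does not separate $A$ from $C$, so it belongs to both or neither of $N(A)$ and $N(C)$. Since $N(A)\subseteq N(B)\subseteq N(C)$, it does not separate $A$ from $B$. Hence $B$ lies in $P$.

It follows that intervals and cover relations of the restricted order are those of the weak order. If two alcoves of $P$ have a common lower bound in $P$, then their meet lies in $P$, and the same holds for joins. This proves (2). If they have no common lower (resp.\ upper) bound in $P$, then the adjoined least (resp.\ greatest) element is their meet (resp.\ join). This proves (1).
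\end{proof}

Together with Proposition~\ref{prop:planar}, this proves Theorem~\ref{thm:D} except for its last sentence.

\subsection{Layerings as height functions}

We recall the setting of~\cite[Sections 3 and 4]{Ber1}. A strongly planar balanced DAG $\G$ is drawn in the plane with every edge running from left to right. It has sources $s_1,\dots,s_m$ of netflow $1$ on a vertical line at the left, and sinks $t_1,\dots,t_m$ of netflow $-1$ on a vertical line at the right, both numbered upwards. All other netflows are $0$. We write $\F_\G(1)$ for its polytope of nonnegative flows.

A \emph{route} is a path from a source to a sink. Write $p\le q$ if the route $p$ lies weakly below the route $q$. Lattice points of $\F_\G(1)$ correspond to \emph{layerings} $\p=(p_1\le\dots\le p_m)$, where $p_i$ runs from $s_i$ to $t_i$. One writes $\p\preceq\q$ if the routes of $\p$ and $\q$ are pairwise comparable and $p_i\le q_i$ for all $i$. Equivalently,
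\begin{equation}\label{eq:interlace}
p_1\le q_1\le p_2\le q_2\le\dots\le p_m\le q_m.
\end{equation}
The simplices of the \emph{framing triangulation} are the sets of pairwise comparable layerings.

Edges used by no layering play no role, so we delete them along with any vertices left isolated. Join a new leftmost vertex to all sources, and join all sinks to a new rightmost vertex. Each new edge carries flow $1$. Regard the exterior of the resulting graph as two faces, one below and one above. For a flow $F$ and a face $f$, let $h_F(f)$ be the total flow passing below $f$. Then
\[
F(e)=h_F(\text{face above }e)-h_F(\text{face below }e).
\]

The faces incident to new edges have constant heights in $\{0,\dots,m\}$. Let $B$ be the set of the other faces. Then $F\mapsto h_F|_B$ is an integral equivalence from $\F_\G(1)$ to the alcoved polytope $P_\G\subseteq\R^B$ defined by the inequalities $F(e)\ge0$. Some flow is positive on every edge, so $P_\G$ is full-dimensional. It is a marked order polytope; correspondences of this kind appear in~\cite{MMS,LMS}.

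\begin{prop}\label{prop:same}
This equivalence takes the framing triangulation of $\F_\G(1)$ to the alcove triangulation of $P_\G$. In particular, the framing triangulation is regular.
\end{prop}
\begin{proof}
The route $p_i$ passes below $f$ exactly when $h_\p(f)\ge i$. Hence $p_i\le q_i$ for all $i$ if and only if $h_\p\ge h_\q$. Similarly, $q_i\le p_{i+1}$ for all $i<m$ if and only if $h_\p\le h_\q+1$. Thus~\eqref{eq:interlace} says that $h_\p-h_\q\in\{0,1\}^B$. The two triangulations have the same edges, and both are flag.
\end{proof}

\subsection{Mutations as wall crossings}

Let $n=|B|$, and let $K=\{\p^1\prec\dots\prec\p^{n+1}\}$ be a maximal simplex. By Proposition~\ref{prop:same}, there is an ordering $f_1,\dots,f_n$ of $B$ such that $h_{\p^j}-h_{\p^{j+1}}$ is the unit vector of $f_j$. In other words, $\p^{j+1}$ is obtained from $\p^j$ by lifting the route with index $i_j:=h_{\p^j}(f_j)$ over the face $f_j$. The alcove of $K$ is given by
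\begin{equation}\label{eq:alcove}
h(f_j)=i_j-1+\tau_j,\qquad 0\le\tau_1\le\dots\le\tau_n\le1.
\end{equation}

Let $L$ be an adjacent maximal simplex, obtained from $K$ by replacing $\p^j$ with $\q$. In the present notation, the definitions of~\cite[Section 5]{Ber1} say that $L$ is a \emph{down-mutation} of $K$ in exactly the following cases.
\begin{itemize}
\item \emph{Realignment:} $j=n+1$.
\item \emph{Shuffle:} $1<j\le n$ and $i_j<i_{j-1}$.
\item \emph{Rotation:} $1<j\le n$, $i_{j-1}=i_j=i$, and $p^j_i$ lies above $q_i$ where these routes first diverge.
\end{itemize}
The \emph{framing poset} is generated by the relations $L\prec K$ for down-mutations $L$ of $K$.

List the faces of $B$ as $g_1,\dots,g_n$ in order of the horizontal positions of their leftmost points, breaking ties arbitrarily. Take the base alcove $A_0$ to be the one with interior
\[
0<h(g_1)<\dots<h(g_n)<1.
\]

\begin{prop}\label{prop:mutations}
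The simplex $L$ is a down-mutation of $K$ if and only if $K$ and $A_0$ lie on the same side of the wall between $K$ and $L$.
\end{prop}
\begin{proof}
We read off the wall from~\eqref{eq:alcove}.

If $j=n+1$, then $K$ lies on the side $h(f_n)<i_n$. So does $A_0$, since $i_n\ge1$.

If $j=1$, then $K$ lies on the side $h(f_1)>i_1-1$. Heights are nonnegative on $L$, so $i_1-1\ge1$. Thus $A_0$ lies on the other side.

If $1<j\le n$, then $K$ lies on the side
\[
h(f_{j-1})-h(f_j)<i_{j-1}-i_j.
\]
In the interior of $A_0$, the left side lies strictly between $-1$ and $1$. So when $i_{j-1}\ne i_j$, the alcove $A_0$ lies on the side of $K$ exactly when $i_j<i_{j-1}$.

Finally, suppose $i_{j-1}=i_j=i$. Then $p^j_i$ and $q_i$ arise from the route $p^{j-1}_i$ by lifting it over $f_{j-1}$ and over $f_j$, respectively. Each leaves $p^{j-1}_i$ upwards at the leftmost point of its face. These two points of $p^{j-1}_i$ are distinct, because an edge has only one face directly above it. Hence $p^j_i$ is above $q_i$ at their first divergence exactly when $f_{j-1}$ begins to the left of $f_j$. This is the condition that $h(f_{j-1})<h(f_j)$ in the interior of $A_0$.
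\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:D}]
By Propositions~\ref{prop:weak}, \ref{prop:same}, and~\ref{prop:mutations}, the framing poset of $\G$ is the opposite of the weak order on the alcoves of $P_\G$. Properties (1) and (2) are preserved by passing to the opposite poset.
\end{proof}

\section{Future Directions}\label{sec:future}

Theorem~\ref{thm:A} classifies graphs rather than individual polytopes. Particular netflows on a nonplanar graph may still admit flag triangulations, as the one-sink constructions of~\cite{DKK,DHY} show. Moreover, neither $B_3$ nor $\E$ is a simple polytope, so neither is a face of a smooth polytope. Our results therefore do not settle the following question, which is studied in~\cite{HP,CP}.

\begin{question}
Does every smooth flow polytope have a regular unimodular flag triangulation?
\end{question}

The Koszul property lies between quadratic generation and the existence of a quadratic Gr\"obner basis. Theorems~\ref{thm:A} and~\ref{thm:C} show that these last two properties have different excluded minors. We do not know on which side $K_5$ falls for the Koszul property.

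\begin{question}
Is the toric ring of $\E$ Koszul?
\end{question}

\end{document}
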